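\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Solvable model of the collective response of glasses to a dc
electric field}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In glasses below 1 K, the acoustic and dielectric responses to a dc
electric field were found to have the same field dependence but a
temperature-dependent ratio.  This was attributed to the growing
influence of two-level systems (TLS) with electric dipoles on those
without.  We solve a model of that mechanism, in which a TLS has
$1/r^3$ couplings to arbitrarily many mutually noninteracting
neighbors.  For small tunneling splitting we obtain the
finite-temperature dipole gap in closed form, to all orders in the
interaction, and show that the fractional response depends only on
the ratio of field to temperature.  At weak coupling, and for any
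tunneling splitting, the collective response is an analytic
continuation of the direct one.  It does grow on cooling, but only as
a temperature-independent distribution of moments would.  In both
regimes, identical field dependences force a constant ratio.
\end{abstract}

\maketitle

Most low temperature properties of glasses follow from a population of
tunneling two-level systems (TLS), with asymmetries $\Delta$ and
tunneling splittings $\Delta_0$ distributed as $P_0/\Delta_0$
\cite{TLS}.  A TLS couples to strain through a deformation potential
$\gamma$ and to electric fields through a dipole moment $p$.  At
frequency $\omega$ the response is mainly resonant below a temperature
$T_{\rm m}\propto\omega^{1/3}$, and relaxation sets in above it.

When a dc field $E$ is swept, the dielectric constant has a minimum at
the field in which the sample was cooled \cite{sweeps}.  The accepted
cause is a dipole gap \cite{Carruzzo,Burin,review}.  Slow TLS deplete
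the density of fast TLS near zero asymmetry, and the field displaces
the depleted region.

Natelson, Rosenberg, and Osheroff (NRO) \cite{NRO} compared this
signal with the change in sound speed.  Within their precision, one
factor $\xi(T)$ mapped the acoustic curve onto the dielectric curve at
each temperature, but $\xi$ varied with $T$.  They argued that a
distribution of dipole moments could hardly do this, since it would
also change the field dependence.  They proposed instead that TLS with
dipoles (``active'') perturb TLS without dipoles (``inactive'') within
an interaction volume growing as $1/T$.  They expected this to
preserve the field dependence, and left its quantitative description
open.

To our knowledge that description has not been given.  Later work
treated the dynamics of the gap \cite{Ludwig} and added a second class
of TLS \cite{Schechter}.  The analytic theory of the sweep
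\cite{Burin,Schechter} is of first order in the interaction.  Beyond
first order there are stability arguments at $T=0$ \cite{BSE,strain}
and self-consistent approximations for the related Coulomb gap
\cite{MR}.  Simulations of the dipole gap at $T>0$ have been fitted to
an empirical form, $(T^2+\Delta^2)^{\mu/2}$ \cite{Churkin}.

Here we calculate the collective response.  We first find the gap to
all orders, Eq.~(\ref{gap}), and then the scaling law of the sweep,
Eq.~(\ref{scaling}).  We next find the line shape at weak coupling,
including the resonant part, Eq.~(\ref{main}).  Finally we show that
the mechanism is open to the same objection as a distribution of
dipole moments.

We use units with $k_{\rm B}T=1$ unless $T$ is shown.  A probed TLS
and its neighbors $s_j=\pm1$ have the Hamiltonian
\begin{align}
{\cal H}={}&\tfrac12(\Delta_{\rm b}+\Phi)\sigma_z
 +\tfrac12\Delta_0\sigma_x\nonumber\\
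&+\tfrac12\sum_j\bigl(\Delta_j+m_jE+\tfrac12J_j\sigma_z\bigr)s_j .
\label{ham}
\end{align}
Here $\Phi=mE$, and the moment $m$ is twice the component of the
dipole along the field.  The bare asymmetry $\Delta_{\rm b}$ has
uniform density $P_0$ on the real line.  The instantaneous asymmetry
is $\Delta=\Delta_{\rm b}+\Phi+\frac12\sum_jJ_js_j$.  We write
$P(\Delta,E)$ for its density per unit $\ln\Delta_0$.

Everything is in equilibrium at $E=0$.  During the sweep, ``frozen''
neighbors keep their states, while ``mobile'' neighbors and the probe
remain in equilibrium.  The frozen neighbors store the gap, and the
mobile ones can transmit the field to a probe with $m=0$.

For random positions and $J=U/r^3$, with $U$ of zero mean, the
parameters of the frozen and mobile neighbors form Poisson processes
with intensities
\begin{equation}
\kappa\,\frac{d\Delta_j\,dJ}{2J^2}\quad\hbox{and}\quad
\eta\,\frac{d\Delta_j\,dJ}{2J^2},\qquad |J|<W .
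\label{poisson}
\end{equation}
Each of $\kappa$ and $\eta$ equals
$\frac{4\pi}{3}P_0\overline{|U|}$ times the range of $\ln\Delta_0$
occupied by its class, and $W$ is the largest coupling.  The $m_j$ are
drawn independently from any bounded distribution, which may have
weight at zero.  Bars denote disorder averages.  Sums over states are
taken for finitely many neighbors before the limit of a large sample.

As in Refs.~\cite{Burin,NRO}, the signal per unit squared coupling to
the measuring field is
\begin{equation}
R(E)=\int\frac{d\Delta_0}{\Delta_0}\int d\Delta\;
 g\,[P(\Delta,E)-P(\Delta,0)] .
\label{resp}
\end{equation}
The function $g(\Delta,\Delta_0,\omega,T)$ is the real or imaginary
part of the response of one TLS.  It is even in $\Delta$, and
absolutely integrable in (\ref{resp}) given the usual upper cutoff on
$\Delta_0$.  We take it to be common to all TLS, as NRO inferred from
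the equal acoustic and dielectric values of $T_{\rm m}$.  The acoustic
signal $R_{\rm a}$ is the sum of $R$ over probes with weight
$\gamma^2$, and the dielectric signal $R_{\rm d}$ is the sum with
weight $m^2$.  For $T\gg T_{\rm m}$ the loss comes from probes with
$\Delta_0\ll1$ and is proportional to
\begin{equation}
\chi(E)=\frac1{4P_0}\int d\Delta\,\sech^2(\Delta/2)\,P(\Delta,E).
\label{chi}
\end{equation}

Equations (\ref{ham})--(\ref{resp}) define the model.  It keeps
clusters of any size around the probe.  It omits interactions among
the neighbors and their tunneling splittings.  It also divides them
sharply into two fixed classes, omitting those that relax on the time
scale of the sweep.

We begin with the gap, taking $\Delta_0\to0$, $E=0$, and $\eta=0$.
Let $n(x)=1/(1+e^x)$, $a_j=\Delta_j+J_j/2$, and $b_j=\Delta_j-J_j/2$.
Given $\sigma_z=\pm1$, the neighbors have the distributions
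\begin{equation}
N_+(s)=\prod_jn(s_ja_j),\qquad N_-(s)=\prod_jn(s_jb_j).
\end{equation}
Write the probability of $\sigma_z=+1$ as $n(y)$.  The difference
$y-\Delta_{\rm b}$ depends only on the parameters of the neighbors, so
$y$ has uniform density $P_0$ whatever they are.  At fixed $s$ the two
probe states have probability ratio $e^\Delta$, which gives
$\Delta=y+X$ with $X=\ln(N_-/N_+)$.  The probability of $s$ is
\begin{equation}
n(y)N_++n(-y)N_-=\sqrt{N_+N_-}\;\frac{\cosh(\Delta/2)}{\cosh(y/2)} .
\label{weight}
\end{equation}
The density of $\Delta$, which we call $P_\kappa$, is therefore
\begin{equation}
\frac{P_\kappa(\Delta)}{P_0}=\cosh\frac\Delta2\;
\overline{\sum_s\sqrt{N_+N_-}\,\sech\frac{\Delta-X}{2}} .
\label{pk0}
\end{equation}
Insert $\sech(y/2)=\int dk\,e^{iky}\sech\pi k$.  The sum over $s$
factorizes, and the Poisson average gives
\begin{equation}
\frac{P_\kappa(\Delta)}{P_0}=\cosh\frac\Delta2
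\int dk\,\frac{e^{ik\Delta-\kappa I(k)}}{\cosh\pi k},
\label{pk}
\end{equation}
where, with $u(a)=n(a)^{1/2+ik}$,
\begin{align}
I(k)&=\int_{|a-b|<W}\frac{da\,db}{2(a-b)^2}
 \Bigl[1-\sum_{s=\pm1}u(sa)u^*(sb)\Bigr]\nonumber\\
&=\int_0^W\frac{dJ}{J^2}\int da\,|u(a+J)-u(a)|^2 .
\label{I}
\end{align}
The second line follows by symmetrizing in $a$ and $b$ and using
$\sum_s|u(sa)|^2=1$.

To evaluate (\ref{I}), note that the substitution $t=n(a)$ turns the
Fourier transform of $u'$ into a beta function:
\begin{equation}
\int da\,u'(a)e^{-iqa}
=-\frac{\Gamma(\frac12+ik+iq)\,\Gamma(1-iq)}{\Gamma(\frac12+ik)} .
\end{equation}
Its squared modulus is
$\pi q\cosh\pi k/[\sinh\pi q\,\cosh\pi(k+q)]$.  The part of this that
is even in $q$ is
\begin{equation}
M(q)=\frac{\pi q\coth\pi q\,\cosh^2\pi k}{\cosh^2\pi k+\sinh^2\pi q},
\end{equation}
and $M/q$ is the derivative of
$-\frac12\ln(1+\cosh^2\pi k/\sinh^2\pi q)$.  Parseval's theorem and an
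exchange of integrations now give
\begin{align}
I(k)&=\frac2\pi\int_0^\infty\frac{dq}{q}\,M(q)
 \int_0^{qW}dt\,\frac{1-\cos t}{t^2}\nonumber\\
&=\int_0^\infty dt\,\frac{1-\cos t}{\pi t^2}
 \ln\Bigl[1+\frac{\cosh^2\pi k}{\sinh^2(\pi t/W)}\Bigr].
\label{Iexact}
\end{align}
Equations (\ref{pk}) and (\ref{Iexact}) hold for every $\kappa$ and
$W$.

The weight $2(1-\cos t)/\pi t^2$ is normalized, and gives $\ln t$ the
mean $1-\gamma_{\rm E}$, where $\gamma_{\rm E}$ is Euler's constant.
For large $W$, therefore, $I(k)=\ln[(W_*/\pi)\cosh\pi k]+o(1)$ with
$W_*=e^{\gamma_{\rm E}-1}W$.  Since $I(k)\ge I(0)$, this limit can be
taken inside (\ref{pk}).  Using
\begin{equation}
\int\frac{e^{ikx}\,dk}{\cosh^\alpha\pi k}
=\frac{2^{\alpha-1}}{\pi\Gamma(\alpha)}
\Bigl|\Gamma\Bigl(\frac\alpha2+\frac{ix}{2\pi}\Bigr)\Bigr|^2
\label{ft}
\end{equation}
and restoring $T$ (with $k_{\rm B}=1$), we find for $T,|\Delta|\ll W$
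\begin{equation}
\frac{P_\kappa}{P_0}=\Bigl(\frac{2\pi T}{W_*}\Bigr)^{\kappa}
\frac{\cosh(\Delta/2T)}{\pi\Gamma(1+\kappa)}
\Bigl|\Gamma\Bigl(\frac{1+\kappa}2+\frac{i\Delta}{2\pi T}\Bigr)\Bigr|^2 .
\label{gap}
\end{equation}

For $|\Delta|\gg T$ this becomes
$|\Delta/W_*|^\kappa/\Gamma(1+\kappa)$, a power law of the kind given
by stability arguments \cite{strain}.  Equation (\ref{gap}) supplies
its amplitude and its entire thermal rounding.  Although the
calculation is classical, the same function describes tunneling into a
Luttinger liquid \cite{LL}.

With only frozen neighbors, the field translates this curve:
$P(\Delta,E)=P_\kappa(\Delta-\Phi)$.  Then $P_0\chi$ is the $\Phi$
derivative of $\int dx\,P_\kappa(x)[n(x-\Phi)-n(x)]$.  The bracket
equals $\frac12\sinh\frac\Phi2\sech\frac x2\sech\frac{x-\Phi}2$, so
the integral adds one power of $\sech\pi k$ to (\ref{pk}).  By
(\ref{ft}),
\begin{equation}
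\chi=\frac{2\,(2\pi/W_*)^\kappa}{\Gamma(2+\kappa)}\,\frac{d}{d\Phi}
\Bigl[\sinh\frac\Phi2\,
\Bigl|\Gamma\Bigl(1+\frac\kappa2+\frac{i\Phi}{2\pi}\Bigr)\Bigr|^2\Bigr].
\label{direct}
\end{equation}
This is the direct response.  An inactive probe does not respond to
the field here, however many active frozen TLS surround it.  Nor does
it respond if all its neighbors are mobile, since a shift of the
$\Delta_j$ leaves (\ref{poisson}) unchanged.  The collective response
needs both classes, so it is absent at first order in the interaction.

We now include both, with $\kappa$ and $\eta$ arbitrary and still
$\Delta_0\to0$.  Let $N_\pm$ and $X$ refer to the mobile neighbors at
field $E$, and let $X_0$ be the value of $X$ for the same $s$ at zero
field.  Let $n(y_0)$ be the zero-field probability of $\sigma_z=+1$,
given the frozen states.  Summing over the mobile states only adds a
constant to $\Delta_{\rm b}$.  Hence $y_0$ has density $P_\kappa$ for
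every choice of the mobile parameters.  At field $E$ we have
$\Delta=y_0+X_0+\Phi$, and (\ref{weight}) holds with $y=\Delta-X$.
Thus
\begin{equation}
P(\Delta,E)=e^{-\eta I(0)}\cosh\frac\Delta2\,
\Bigl\langle\frac{P_\kappa(\Delta-\Phi-X_0)}
{\cosh\frac12(\Delta-X)}\Bigr\rangle_* .
\label{both}
\end{equation}
We have absorbed $\sqrt{N_+N_-}$ into the measure.  The starred
average is over a Poisson process of neighbors labeled also by $s$,
whose intensity is multiplied by $\sqrt{n(sa)n(sb)}$.  Here $a$ and
$b$ include the shift $\phi=m_jE$.

We claim that $W^{\kappa+\eta}P$ has a finite limit as $W\to\infty$.
Put $\ell(a)=\ln(1+e^a)$.  A neighbor with $s=+1$ and $a>b$ adds
$\ell(a-\phi)-\ell(b-\phi)$ to $X_0$.  Because $0<\ell'<\ell$, this
lies between 0 and $\ell(a-\phi)\min(1,a-b)$.  The extra factor in the
intensity is at most $e^{-\ell(a)/2}$.  The second moment of these
jumps is therefore bounded, for all $W$, by a multiple of
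\begin{equation}
\int da\,\ell(a-\phi)^2e^{-\ell(a)/2}
\int_0^\infty dJ\,\frac{\min(1,J^2)}{J^2}<\infty .
\end{equation}
The case $s=-1$ follows by reflection, and the bound for $X$ by
setting $\phi=0$.  Exchanging $a$ and $b$ reverses each jump, so the
means vanish.  Hence $X$ and $X_0$ converge in mean square as
$W\to\infty$.

By (\ref{pk0}), $P_\kappa(x)\le P_0e^{-\kappa I(0)}\cosh(x/2)$.  So
$W^\kappa$ times the quantity averaged in (\ref{both}) is at most a
constant times $e^{|\Phi+X_0-X|/2}$.  The jumps of $X_0-X$ are
symmetric, have bounded second moment, and are no larger than
$|\phi|$.  All its exponential moments are thus bounded uniformly in
$W$.  The limit therefore passes through the average in (\ref{both})
and the integral in (\ref{chi}), which proves the claim.  Restoring
$T$,
\begin{equation}
\chi(E,T)=(T/W)^{\kappa+\eta}\,[\Psi(E/T)+o(1)]
\label{scaling}
\end{equation}
as $T/W\to0$ at fixed $E/T$.  The function $\Psi$ depends on $\kappa$,
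$\eta$, and the moments, but not separately on $T$.

The fractional change in loss is thus a function of $E/T$ alone, to
all orders, for active and inactive probes alike.  This reflects the
marginal character of $1/r^3$ forces \cite{YuLeggett}: the interaction
volume grows as $1/T$, but the density of thermally excited TLS falls
as $T$.

The sound speed and dielectric constant also receive resonant
contributions from probes with $\Delta_0\gtrsim1$.  To include these
we take the term of first order in $\kappa$, and then let
$\eta\ln^2W\to0$.  We place no restriction on $\eta E$, so the field
may flip any number of TLS in the interaction volume.

Let $G(x)=\cosh\frac12(x^2+\Delta_0^2)^{1/2}$, and let
$S=\frac12\sum_jJ_js_j$ run over the mobile neighbors.  Write
$\nu(s)$ and $\langle\cdot\rangle_E$ for their thermal distribution
and average at field $E$ without the probe.  Define
$Z(x)=\langle G(x+S)\rangle_0$ and the operator
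\begin{equation}
\Lambda v(x)=\int_0^W\frac{dJ}{J^2}\,[v(x+J)+v(x-J)-2v(x)] .
\end{equation}
One frozen neighbor multiplies the density of
$x=\Delta_{\rm b}+Js/2$ by
$\sum_sn\bigl(s\Delta_j+\ln[Z(x-sJ)/Z(x)]\bigr)$.  Since
$\int dt\,[n(t+c)-n(t)]=-c$, this density is
$P_0[1-\kappa\Lambda\ln Z(x)]$ to first order in $\kappa$.  It follows
that
\begin{gather}
\frac{P(\Delta,E)}{P_0}=\overline{\sum_sQ(s)\,
 [1-\kappa\Lambda\ln Z(\Delta-\Phi-S)]},\label{first}\\
Q(s)=\nu(s)\,G(\Delta)/\langle G(\Delta-S+S')\rangle_E ,\nonumber
\end{gather}
where the thermal average is over $S'$.  The term without $\kappa$
does not depend on $E$, by the translation invariance of
(\ref{poisson}), and cancels exactly in (\ref{resp}).

Let $S_E$ be the value of $S$ when every mobile neighbor is in its own
ground state at field $E$.  Put $Y=S_E-S_0$ and $D=S-S_E$.  We show
that the coefficient of $-\kappa$ in (\ref{first}) is
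\begin{equation}
\overline{\Lambda\ln G(\Delta-\Phi-Y)}
+O(\eta^{1/4}+\eta^{1/2}\ln W),
\label{shift}
\end{equation}
uniformly in $E$, $\Delta$, and $\Delta_0$, for $W\ge4$ and
$\eta\ln^2W\le1$.

Both $\ln G$ and $\ln Z$ are logarithms of partition functions in
which $x$ multiplies $\sigma_z/2$.  Their slopes thus lie in
$[-\frac12,\frac12]$ and their second derivatives in $[0,\frac14]$.
This has three consequences.
(i)~Their second differences lie between 0 and $\min(J^2/4,J)$, so
their images under $\Lambda$ lie in $[0,\ln W]$.
(ii)~If two such functions differ everywhere by at most $\delta$,
their images differ by at most
$\int_0^\infty dJ\min(\frac14,4\delta/J^2)=2\sqrt\delta$.
(iii)~Convexity gives $Q\le\nu e^{cS}/\langle e^{cS}\rangle_E$ with
$c=(\ln G)'(\Delta)$, so $\sum_sQ\le1$.

First discard the configurations in which some mobile neighbor has
$|J|>1$ and an asymmetry of magnitude below $|J|$, at field 0 or $E$.
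Their probability is at most $4\eta\ln W$.  By (i) and (iii) this
costs at most $4\eta\ln^2W$.  For the remaining neighbors, at either
field,
\begin{equation}
\ln\overline{\langle\cosh D\rangle}\le\eta\int_0^\infty\!dJ\,
\frac{\cosh J-1}{J^2}\int dt\,n(|t|)\le2\eta ,
\end{equation}
where $|t|>J$ when $J>1$.  Since $e^{|D|}-1\le2(\cosh D-1)+|D|$ and
$D^2\le2(\cosh D-1)$, we have
$\overline{\langle e^{|D|}\rangle}=1+O(\eta^{1/2})$.

Set $\delta_E=\ln\langle e^{|D|/2}\rangle_E$.  The bound on the slope
gives $|\ln(Q/\nu)|\le\delta_E+|D|/2$, and hence
$\sum_s|Q-\nu|\le e^{2\delta_E}-1\le\langle e^{|D|}\rangle_E-1$.  By
(i), replacing $Q$ with $\nu$ costs $O(\eta^{1/2}\ln W)$ on average.
The same bound gives $|\ln Z(x-S)-\ln G(x-Y)|\le\delta_0+|D|/2$ for
all $x$.  By (ii), this second replacement costs $O(\eta^{1/4})$.
This proves (\ref{shift}).

The variable $Y$ is a sum of terms $\pm J_j$, one for each mobile
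neighbor whose asymmetry changes sign.  Its characteristic function is
\begin{equation}
\exp\Bigl[-\eta\,\overline{|m_j|}\,|E|
\int_0^W dJ\,\frac{1-\cos qJ}{J^2}\Bigr].
\end{equation}
For large $W$ this tends to $e^{-w|q|}$, with
\begin{equation}
w=m_*|E|,\qquad m_*=\frac\pi2\,\eta\,\overline{|m_j|} .
\label{w}
\end{equation}
So $Y$ has a Lorentzian distribution of half width $w$, as in the
theory of spectral diffusion \cite{KA}.  The width is proportional to
$E$ and contains no $T$.  Each probe behaves as if a random,
temperature-independent moment of typical size $m_*$ had been added to
its own.

To finish the calculation we use
$G(x)\propto\prod_{l\ge0}(x^2+B_l^2)$, where
$B_l^2=\pi^2(2l+1)^2+\Delta_0^2$.  For $W=\infty$ the operator
$\Lambda$ multiplies $e^{iqx}$ by $-\pi|q|$, so it maps
$\ln(x^2+B^2)$ to $2\pi\re(B+ix)^{-1}$.  In the difference
$P(\Delta,E)-P(\Delta,0)$ the sum over $l$ converges absolutely, and
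(ii) lets the limit $W\to\infty$ pass through the average over $Y$.
That average adds $w$ to each $B_l$.  We obtain
\begin{equation}
R=\kappa P_0\re H(w+i\Phi),
\label{main}
\end{equation}
where
\begin{align}
H(z)={}&2\pi\int\frac{d\Delta_0}{\Delta_0}\int d\Delta\;g\nonumber\\
&\times\sum_{l\ge0}\Bigl[\frac1{B_l+i\Delta}
 -\frac1{B_l+i\Delta+z}\Bigr].
\label{H}
\end{align}
This function is analytic for $\re z>-\pi$ and real for real $z$.  For
$\re z\ge0$ each bracket is bounded by $\min(2/B_l,|z|/B_l^2)$, so $H$
grows at most logarithmically.

The direct response is $h(\Phi)=\re H(i\Phi)$.  The collective
response of an inactive probe is the same function on the real axis:
\begin{equation}
H(w)=\frac1\pi\int d\Phi\,\frac{w\,h(\Phi)}{w^2+\Phi^2}.
\label{poissonint}
\end{equation}
Thus the direct line shape and the single number $m_*$ fix the
collective line shape, both above and below $T_{\rm m}$.

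For the loss (\ref{chi}), expanding (\ref{direct}) in $\kappa$
identifies this function:
\begin{gather}
\chi(E)-\chi(0)=\kappa\re F\Bigl(\frac{w+i\Phi}{2\pi T}\Bigr),
\label{F}\\
F(z)=\psi(1+z)+z\psi'(1+z)+\gamma_{\rm E},\nonumber
\end{gather}
with $\psi$ the digamma function.  Table~\ref{tab} gives its limits.
The number of flipped TLS with $|J|>T$ is $2w/\pi T$.  While this
number is small, the collective signal is proportional to it and grows
as $1/T$, as NRO anticipated.  But it is then linear in $|E|$, over a
range of fields in which the direct signal is logarithmic.

We can now test the proposed explanation.  Allow any bounded
distribution of $m$ and $\gamma$ among the probes, and let $\kappa$
and $m_*$ vary over bounded ranges from one kind of probe to another.
The latter covers electric as well as elastic interactions.  At weak
coupling the following holds.  \emph{If $R_{\rm d}=\xi R_{\rm a}$ on
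an interval of fields, at one temperature and frequency at which $h$
does not vanish identically, then it holds with the same $\xi$ at all
fields, temperatures, and frequencies.}

Indeed, (\ref{main}) can be written as
\begin{equation}
R_{\rm a,d}(E)=\int_0^\infty\mu_{\rm a,d}(dm)\,h(mE),
\label{mix}
\end{equation}
where $\mu_{\rm a,d}$ are the weighted distributions of the magnitude
of the total moment, bare plus induced.  In physical units they do not
depend on $T$ or $\omega$, and they have finite moments of every order
between 0 and 1.  By (\ref{main}) both signals are analytic for $E>0$,
so their proportionality extends to all $E>0$.  Multiply it by
$E^{-1-\alpha}$ and integrate, with $0<\re\alpha<1$:
\begin{equation}
\int_0^\infty\frac{h(\Phi)\,d\Phi}{\Phi^{1+\alpha}}\;
\int_0^\infty m^\alpha\,(\mu_{\rm d}-\xi\mu_{\rm a})(dm)=0 .
\end{equation}
Both factors converge absolutely and are analytic in $\alpha$, since
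$h$ is $O(\Phi^2)$ at the origin and at most logarithmic at infinity.
The first is not identically zero, so the second is.  Uniqueness of
the Mellin transform gives $\mu_{\rm d}=\xi\mu_{\rm a}$ on $m>0$.
Since $h(0)=0$, Eq.~(\ref{mix}) proves the statement.

A version with error bars follows from scaling.  If all probes share
$\kappa$ and $\eta$, Eq.~(\ref{scaling}) makes the ratio of the two
loss signals a function of $E/T$ at any interaction strength.  At weak
coupling, and far below the cutoff on $\Delta_0$, the same is true of
the real parts when $\omega\propto T^3$, because $Tg$ then depends
only on $\Delta/T$ and $\Delta_0/T$.

Suppose that at each of two temperatures this ratio lies within a
factor $e^{\pm\rho}$ of a constant $\xi$ for $E_1\le E\le E_2$.  It
has the same value at $(E_1,T)$ and at $(E_1T'/T,T')$.  Therefore
\begin{equation}
\Bigl|\ln\frac{\xi(T')}{\xi(T)}\Bigr|\le2\rho
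\quad\hbox{for}\quad 1\le\frac{T'}{T}\le\frac{E_2}{E_1}.
\label{test}
\end{equation}
Curves that agree within a factor 1.1 over a decade of field allow
$\xi$ to change by at most a factor 1.21 over a decade of temperature.
If $\kappa+\eta$ differs between kinds of probe, the only new
temperature dependence in (\ref{scaling}) is the factor
$T^{\kappa+\eta}$ of each kind, which also multiplies its zero-field
loss.

For a rough estimate of the effect, take $P_0\overline{|U|}$ of the
order of the measured tunneling strengths, $3\times10^{-4}$ to
$2\times10^{-3}$ \cite{NRO}, and a range of 10 in $\ln\Delta_0$.  Then
$\eta$ lies between about $10^{-2}$ and $10^{-1}$.  Let a fraction $f$
of the TLS carry randomly oriented dipoles of 3.7~D, the value for
OH$^-$ in silica \cite{Golding}, so that $\overline{|m_j|}=fp$.  For
$f\eta=10^{-2}$, Eq.~(\ref{w}) gives $w/k_{\rm B}\approx14$~mK at
1~MV/m.  The induced dipole $m_*/2$ is about 0.03~D, compared with
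0.6~D for the intrinsic TLS of silica.

In summary, the collective response proposed by NRO exists in this
model and grows on cooling.  It cannot, however, change $\xi$ while
leaving the field dependences identical.  We have not refitted the
measurements, and we do not identify the cause of the observed
$\xi(T)$.  What (\ref{mix}) shows is that data precise enough to
exclude temperature-independent distributions $\mu_{\rm a,d}$ also
exclude this mechanism at weak coupling.  An explanation would then
need something outside the model, such as neighbors relaxing during
the sweep, interactions among neighbors, couplings limited to
$W\sim T$, or a second class of TLS \cite{Schechter}.  Acoustic and
dielectric loss sweeps above $T_{\rm m}$, compared at equal $E/T$,
would test Eq.~(\ref{test}) with no adjustable parameter.

\begin{table}[b]
\caption{Limits of $[\chi(E)-\chi(0)]/\kappa$ at weak coupling, from
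Eq.~(\ref{F}), for small and large arguments of $F$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcc}
Response & Small & Large\\
\hline
Direct ($w=0$) & $3\zeta(3)\bigl(\frac{\Phi}{2\pi T}\bigr)^2$ &
 $\ln\frac{|\Phi|}{2\pi T}+1+\gamma_{\rm E}$\\
Collective ($\Phi=0$) & $\frac{\pi w}{6T}$ &
 $\ln\frac{w}{2\pi T}+1+\gamma_{\rm E}$\\
\end{tabular}
\end{ruledtabular}
\end{table}

\begin{thebibliography}{99}

\bibitem{TLS} P.~W. Anderson, B.~I. Halperin, and C.~M. Varma, Philos.
Mag. {\bf 25}, 1 (1972); W.~A. Phillips, J. Low Temp. Phys. {\bf 7},
351 (1972).

\bibitem{sweeps} D.~J. Salvino, S. Rogge, B. Tigner, and D.~D.
Osheroff, Phys. Rev. Lett. {\bf 73}, 268 (1994); S. Rogge,
D. Natelson, and D.~D. Osheroff, {\it ibid.} {\bf 76}, 3136 (1996).

\bibitem{Carruzzo} H.~M. Carruzzo, E.~R. Grannan, and C.~C. Yu, Phys.
Rev. B {\bf 50}, 6685 (1994).

\bibitem{Burin} A.~L. Burin, J. Low Temp. Phys. {\bf 100}, 309 (1995).
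At $\eta=0$, Eq.~(\ref{first}) is the pair approximation of this work.

\bibitem{review} A.~L. Burin, D. Natelson, D.~D. Osheroff, and
Yu. Kagan, in {\it Tunneling Systems in Amorphous and Crystalline
Solids}, edited by P. Esquinazi (Springer, Berlin, 1998).

\bibitem{NRO} D. Natelson, D. Rosenberg, and D.~D. Osheroff, Phys.
Rev. Lett. {\bf 80}, 4689 (1998).

\bibitem{Ludwig} S. Ludwig, P. Nalbach, D. Rosenberg, and D. Osheroff,
Phys. Rev. Lett. {\bf 90}, 105501 (2003); P. Nalbach, D. Osheroff, and
S. Ludwig, J. Low Temp. Phys. {\bf 137}, 395 (2004).

\bibitem{Schechter} M. Schechter, P. Nalbach, and A.~L. Burin,
arXiv:1802.07283.

\bibitem{BSE} A.~L. Efros and B.~I. Shklovskii, J. Phys. C {\bf 8},
L49 (1975); S.~D. Baranovskii, B.~I. Shklovskii, and A.~L. Efros, Sov.
Phys. JETP {\bf 51}, 199 (1980).  The self-consistent logarithmic gap
of the latter includes the depletion of the neighbors themselves.
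That effect enters at order $\kappa^2\ln^2(W/|\Delta|)$ and is absent
from Eq.~(\ref{ham}).

\bibitem{strain} M. Schechter and P.~C.~E. Stamp, Phys. Rev. B
{\bf 88}, 174202 (2013); A. Churkin, I. Gabdank, A.~L. Burin, and
M. Schechter, arXiv:1307.0868.

\bibitem{MR} A.~A. Mogilyanskii and M.~E. Raikh, Sov. Phys. JETP
{\bf 68}, 1081 (1989).

\bibitem{Churkin} A. Churkin, S. Matityahu, A.~O. Maksymov, A.~L.
Burin, and M. Schechter, Phys. Rev. B {\bf 103}, 054202 (2021).

\bibitem{LL} C.~L. Kane and M.~P.~A. Fisher, Phys. Rev. B {\bf 46},
15233 (1992); M. Bockrath {\it et al.}, Nature {\bf 397}, 598 (1999).

\bibitem{YuLeggett} C.~C. Yu and A.~J. Leggett, Comments Condens.
Matter Phys. {\bf 14}, 231 (1988).

\bibitem{KA} J.~R. Klauder and P.~W. Anderson, Phys. Rev. {\bf 125},
912 (1962); J.~L. Black and B.~I. Halperin, Phys. Rev. B {\bf 16},
2879 (1977).

\bibitem{Golding} B. Golding, M. von Schickfus, S. Hunklinger, and
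K. Dransfeld, Phys. Rev. Lett. {\bf 43}, 1817 (1979).

\end{thebibliography}

\end{document}
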